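\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\geq}{\geqslant}
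\renewcommand{\leq}{\leqslant}

\begin{document}
\title[An Identity for Tor Algebras]{An Identity for Tor Algebras and Applications to the Classification in Length 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tor algebras, Koszul homology, realizability question, free resolutions}
\subjclass{13D02, 13D07, 13H10}

\begin{abstract}
Let $A$ be the Tor algebra of a quotient of projective dimension $c$ of a Noetherian local ring. We prove that the kernel of the multiplication map $A\otimes A\to A$ has vanishing $(c+1)$st power. In residue characteristic zero, this identity yields the classification of Weyman and Avramov--Kustin--Miller for $c=3$, and we use it to classify Tor algebras for $c=4$, with no hypothesis on the ideal. Conversely, every algebra that lives in degrees at most $4$ and satisfies the identity for $c=4$ is a subquotient of such a Tor algebra. We also prove that, for $c\geq 4$, every algebra in degrees at most $c$ whose triple products vanish is, up to a trivial extension, the Tor algebra of an Artinian ring of embedding dimension $c$.
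\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Noetherian local ring and $I\subseteq\m$ an ideal such that $R/I$ has finite projective dimension $c$. The graded-commutative algebra $A=\tor^R_\bullet(R/I,k)$ is the \emph{Tor algebra} of $R/I$, and we call $c$ its \emph{length}. If $R$ is regular and $I\subseteq \m^2$, then $A$ is the Koszul homology of $R/I$ and $c$ is its codepth.

For $c=3$ the minimal free resolution of $R/I$ is a DG-algebra \cite{BE}. Weyman \cite{Wey}, by representation theory, and Avramov, Kustin, and Miller \cite{AKM}, by linkage, proved that $A$ then belongs to one of five classes: CI, TE, B, $\mathrm G(r)$, and $\mathrm H(p,q)$. Avramov \cite{Av12} asked which Betti numbers occur in each class. This has been studied through linkage \cite{CVW20,Har}, through Kac--Moody algebras \cite{GNW}, and through trimming \cite{CVW19}, whose effect on the multiplication was computed by VandeBogert \cite{VdB}.

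Beyond length $3$, even a list of classes has been missing. Minimal resolutions of length $4$ need not be DG-algebras \cite{Av81}. The classifications known to us in this length are those of Kustin and Miller \cite{KM} for Gorenstein ideals and of Kustin \cite{Kus} for almost complete intersections. The basic problem is the following.

\begin{question}\label{q:main}
Which algebras occur as Tor algebras of length $c$?
\end{question}

For a connected graded-commutative $k$-algebra $B$ of finite dimension, let $J_B$ be the kernel of the multiplication map $B\otimes_kB\to B$. We say that $B$ is \emph{$c$-admissible} if
\[
B_{>c}=0\qquad\text{and}\qquad J_B^{\,c+1}=0.
\]
Our starting point is a restriction valid in every length and characteristic.

\begin{theorem}\label{thm:A}
Every Tor algebra of length at most $c$ is $c$-admissible.
\end{theorem}

The proof is short, and in characteristic zero the five classes of length $3$ follow from it by linear algebra (Corollary \ref{cor:three}). Our main result solves the identity in length $4$ and shows that there is no further restriction which passes to subalgebras and quotients.

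\begin{theorem}\label{thm:B}
Let $k$ have characteristic zero. The following conditions on $B$ are equivalent.
\begin{enumerate}[\rm(1)]
\item $B$ is a quotient of a subalgebra of a Tor algebra of length at most $4$.
\item $B$ is $4$-admissible.
\item $B$ is the exterior algebra on four elements of degree $1$; or $B_{>4}=0=B_+^3$; or $B$ has one of the twelve types of Definition \ref{def:types}.
\end{enumerate}
\end{theorem}

The second alternative in (3) cannot be refined at all. It is the first case of a range in which the multiplication is arbitrary.

\begin{theorem}\label{thm:C}
Let $k$ have characteristic zero, let $R=k[x_1,\dots,x_c]$, and suppose that $B_{>c}=0$.
\begin{enumerate}[\rm(a)]
\item If $c\geq4$ and $B_+^3=0$, then there is a homogeneous $\m$-primary ideal $I\subseteq\m^2$ such that $\tor^R_\bullet(R/I,k)$ is a trivial extension $B\ltimes W$.
\item If $B_+^{r+1}=0$ and $2r\leq c$, then $B$ is a quotient of a subalgebra of $\tor^R_\bullet(R/I,k)$ for some such $I$. In particular, this holds whenever $B_1=0$.
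\item If $r\leq c<2r$, then the conclusion of {\rm(b)} fails for some $B$ with $B_{>c}=0=B_+^{r+1}$.
\end{enumerate}
\end{theorem}

Thus the shortness of the list in length $3$ reflects the inequality $3<2\cdot2$. In length $4$ the same rigidity appears one step later, in the presence of a nonzero triple product. We stress that the twelve types are realized here only as subquotients, and that we do not determine which Betti numbers accompany a given algebra.

The largest $n$ with $J_B^n\neq0$ is the zero-divisor cup length, which Farber \cite{Far} introduced to bound topological complexity. Theorem \ref{thm:A} can therefore be viewed as an entry in the dictionary of Avramov and Halperin \cite{AH} between local algebra and topology. The tensor square of a resolution was used for other purposes in \cite{BE,Wal}. Our examples borrow three ideas: general position, as in the embedding of an $n$-dimensional complex in dimension $2n+1$; the doubling of a ring along its canonical module; and the principle, seen for trimming in \cite{CVW19,VdB}, that an ideal can be altered so that the new Tor classes multiply trivially.

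Section \ref{sec:back} fixes notation and translates admissibility into a condition on polynomials. Section \ref{sec:id} proves Theorem \ref{thm:A}, and Section \ref{sec:four} derives the classification in length $4$. Sections \ref{sec:cube} and \ref{sec:arr} construct the rings needed for the converse statements.

\section{Background and Notation}\label{sec:back}

In this section we collect our conventions and describe algebras by their inverse systems. Except in Theorem \ref{thm:A}, the field $k$ has characteristic zero.

\begin{notation}
An \emph{algebra} is a finite dimensional graded-commutative $k$-algebra $B=k\oplus B_+$ with $B_+$ in positive degrees. A \emph{subquotient} is a graded quotient of a graded subalgebra. In the \emph{trivial extension} $B\ltimes W$, the positively graded vector space $W$ annihilates $B_+\oplus W$.

The ideal $J_B$ is generated by the elements $b\otimes1-1\otimes b$, where $b$ runs through generators of $B$. Hence admissibility passes to subquotients.
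\end{notation}

\begin{notation}\label{not:koszul}
Let $R=k[x_1,\dots,x_c]$ and $E=R_1$. The Koszul complex is $K=R\otimes\bigwedge E$. We write $dh$ for the element of $\bigwedge^1E$ given by $h\in E$, and $\delta$ for the differential, so $\delta(dh)=h$. Evaluation at $p\in k^c$ turns $\delta$ into the contraction $\iota_p$. For a homogeneous ideal $I$, put
\[
A(I):=H(K/IK)=\tor^R_\bullet(R/I,k).
\]
This is also the Tor algebra of $R/I$ localized at $\m$. An element of $R_m\otimes\bigwedge^iE$ lies in \emph{row} $m$ and has \emph{internal degree} $m+i$. If $I$ is generated by a regular sequence $\delta\zeta_1,\dots,\delta\zeta_n$ with $\zeta_i\in K_1$, then $A(I)$ is the exterior algebra on the classes of the $\zeta_i$.
\end{notation}

\begin{setup}\label{set:dual}
Let $V$ be a finite dimensional positively graded vector space. The free graded-commutative algebra $\Sym V$ is a Hopf algebra with $V$ primitive, and its graded dual is $\cP:=\Sym(V^*)$. Elements of $V_i^*$ are called \emph{letters} of \emph{degree} $i$. The \emph{weight} of a monomial is its number of letters; \emph{quadrics} and \emph{cubics} have weight $2$ and $3$. For $F\in\cP$, write $F_j$ for the component of weight $j$, and put $F^-=\sum(-1)^jF_j$. The transpose of multiplication by $v\in V$ is, up to sign, the partial derivative $\partial_v$.

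A graded linear map $V\to B_+$ induces a homomorphism $\Sym V\to B$, and hence a map $B^*\to\cP$. The image $\cD$ of this map is graded by degree and closed under the $\partial_v$, and the subalgebra generated by $V$ is $\Sym V/\cD^\perp$. If $V$ is a space of minimal generators of $B$, we call $\cD=\cD(B)$ the \emph{inverse system} of $B$. It contains $1$ and all letters.
\end{setup}

\begin{lemma}\label{lem:dual}
Suppose that $B_{>c}=0$. Then $B$ is $c$-admissible if and only if $FG^-$ has no term of weight greater than $c$, for all $F,G\in\cD(B)$. In this case, either $B_+^c=0$ or $B$ is the exterior algebra on $c$ elements of degree $1$.
\end{lemma}

\begin{proof}
Consider the homomorphism $\Sym V\to\Sym V\otimes\Sym V$ with $v\mapsto v\otimes1-1\otimes v$. It is the comultiplication followed by the antipode in the second factor, so its transpose is $F\otimes G\mapsto FG^-$. One has $J_B^{c+1}=0$ exactly when it induces the zero map $\Sym^{>c}V\to B\otimes B$. This proves the equivalence.

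If $B_+^c\ne0$, then some $F\in \cD(B)$ has $0\neq F_c\in\bigwedge^cV_1^*$. Taking $G$ to be a letter shows that every letter annihilates $F_c$. Thus $V=V_1$ has dimension $c$, and $B=\bigwedge V$.
\end{proof}

\begin{obs}\label{obs:change}
Suppose that $B_+^4=0$. Let $\ell$ be a letter, and let $v,v'\in V$ have degrees adding up to that of $\ell$. Replace each generator $b$ by $b+\ell(b)vv'$. Modulo weight $4$, this substitution acts on $\Sym^{\geq2}V$ as the identity plus the derivation $b\mapsto\ell(b)vv'$. Hence, after adjusting the sign of $\ell$, it leaves $F_3$ unchanged and adds $\ell\,\partial_v\partial_{v'}F_3$ to $F_2$, for all $F\in\cD(B)$ at once.
\end{obs}

\begin{definition}
A subset of $\cP$ is \emph{realized in length $c$} if it lies in the image of $A(I)^*\to\cP$, for some homogeneous $\m$-primary ideal $I\subseteq\m^2$ of $k[x_1,\dots,x_c]$ and some graded linear map $V\to A(I)_+$.
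\end{definition}

A realized set remains realized if we add $1$, linear combinations, and partial derivatives. It also remains realized under any degree preserving linear substitution of the letters, since this amounts to precomposing the map $V\to A(I)_+$ with a linear map. If $\cD(B)$ is realized, then $B$ is a subquotient of $A(I)$.

\section{An Identity for Tor Algebras of Arbitrary Length}\label{sec:id}

In this section we prove Theorem \ref{thm:A} and recover the classification in length $3$. No multiplication on the minimal resolution is needed.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $X$ be a graded-commutative DG-algebra resolution of $R/I$ by free modules, with $X_0=R$ (see \cite{Tate}). Put $Y=X\otimes_RX$, and let $N$ be the kernel of the multiplication map $Y\to X$. That map is split by $x\mapsto x\otimes1$ and is bijective in degree $0$. Hence $N$ is a complex of free modules concentrated in degrees $\geq1$. By the K\"unneth formula,
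\[
H(Y\otimes_R k)=A\otimes_kA\qquad\text{and}\qquad H(N\otimes_R k)=J_A.
\]
Multiplication in $Y$ gives a morphism of complexes $N^{\otimes(c+1)}\to Y$. Its source consists of free modules in degrees $>c$, while
\[
H_i(Y)=\tor^R_i(R/I,R/I)=0\qquad\text{for } i>c.
\]
By the usual inductive construction, the morphism is null-homotopic. Tensoring with $k$ and taking homology shows that the product map $J_A^{\otimes(c+1)}\to A\otimes_kA$ is zero. The vanishing of $A_{>c}$ is clear.
\end{proof}

Together with Lemma \ref{lem:dual}, this shows that $A_1^c\neq0$ only for exterior algebras, as in the theorems of Wiebe \cite{Wie} and Bruns \cite{Bru}.

\begin{notation}
Below, the symbols $u_i$ and $y_i$ denote linearly independent letters of degree $1$, and the $\beta_i$ denote linearly independent letters of degree $2$. Put
\[
\theta_r:=y_1\beta_1+\dots+y_r\beta_r,\qquad \Gamma:=y_2y_3\beta_1+y_3y_1\beta_2+y_1y_2\beta_3.
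\]
We use freely that a nonzero letter of even degree is a nonzerodivisor in $\cP$, and that a nonzero letter of odd degree annihilates exactly its own multiples.
\end{notation}

\begin{lemma}\label{lem:quad}
Let $\cQ\subseteq\bigwedge^2V_1^*\oplus V_1^*V_2^*$ be a nonzero graded subspace with $\cQ\cQ=0$, and suppose that no nonzero letter of degree $1$ annihilates $\cQ$. Then $\cQ$ is one of
\[
\langle y_1y_2,\ y_1y_3,\ y_2y_3\rangle,\qquad \langle\theta_r\rangle\ \ (r\geq2),\qquad \langle\theta_2,\ y_1y_2\rangle.
\]
The space of quadrics annihilating $\cQ$ is $\cQ$ itself, except that for $\cQ=\langle\theta_2\rangle$ it is $\langle\theta_2,y_1y_2\rangle$.
\end{lemma}

\begin{proof}
Multiplication by $\theta_r$ makes $\cP$ into a Koszul cochain complex of the regular sequence $\beta_1,\dots,\beta_r$. Hence the annihilator of $\theta_r$ is the ideal $(\theta_r,\,y_1\cdots y_r)$. This settles the case in which $\cQ$ contains some $\theta_r$ with $r\geq2$.

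If $\cQ$ contains $y_1\beta_1$, then $y_1\cQ=0$, which is excluded. In the remaining case $\cQ$ consists of $2$-forms of square zero. These are decomposable, and the corresponding planes meet pairwise. The planes have no common line, so they lie in a $3$-dimensional space $Y$. As $\cQ$ has no common factor, it is all of $\bigwedge^2Y$. A quadric annihilating it lies in $(y_1,y_2)\cap(y_1,y_3)\cap(y_2,y_3)$, and hence in $\bigwedge^2Y$.
\end{proof}

\begin{cor}[{\cite{Wey,AKM}}]\label{cor:three}
A Tor algebra $A$ of length $3$ has class {\rm CI}, {\rm TE}, {\rm B}, $\mathrm G(r)$, or $\mathrm H(p,q)$.
\end{cor}

\begin{proof}
If $A$ is not of class CI, then Theorem \ref{thm:A} and Lemma \ref{lem:dual} give $\cD(A)=k\oplus V^*\oplus\cQ$, where $\cQ$ is a space of quadrics with $\cQ\cQ=0$. If $\cQ$ is divisible by a letter of degree $1$, the class is $\mathrm H(p,q)$. The three spaces in Lemma \ref{lem:quad} give TE, $\mathrm G(r)$, and B, in that order.
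\end{proof}

\section{Consequences for Tor Algebras of Length 4}\label{sec:four}

We now determine all $4$-admissible algebras with a nonzero triple product. Each polynomial in the following table records the structure constants of one coordinate of $B_+^2$.

\begin{definition}\label{def:types}
In the table, $a$ is a letter of degree $3$ and $\chi$ is an arbitrary quadric of degree $4$; either may be zero.
\[
\begin{array}{c|l@{\qquad}c|l}
1& u_1u_2u_3 & 7& u_1\theta_r+\chi\quad(r\geq3)\\
2& u_1u_2\ell\quad(\text{all letters $\ell$ of degree}\leq2) & 8& u_1\theta_2+\chi,\ \ y_1y_2\\
3& u_1u_2y_1,\ \ u_1u_2y_2,\ \ y_1y_2 & 9& u_1\theta_2,\ \ u_1y_1y_2\\
4& u_1u_2\beta_1+\chi & 10& y_iy_jy_l\quad(i<j<l\leq4)\\
5& u_1u_2\beta_1+y_1a,\ \ u_1u_2y_1 & 11& \Gamma+\chi\\
6& u_1y_iy_j\quad(i<j\leq3) & 12& \Gamma,\ \ y_1y_2y_3
\end{array}
\]
An algebra $B$ with $B_{>4}=0$ has \emph{type $n$} if, for some space of minimal generators, $\cD(B)$ is contained in the span of:
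\begin{enumerate}[(i)]
\item the polynomials in line $n$ and their partial derivatives;
\item the element $1$, all letters $\ell$, and all products $u_i\ell$ of degree at most $4$, where $u_i$ is one of the $u$'s in line $n$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:class}
Let $B$ be $4$-admissible, with $B_+^3\neq0$ and $B_+^4=0$. Then $B$ has one of the types $1$--$12$.
\end{theorem}

\begin{proof}
Let $\cD=\cD(B)$. The component of weight $5$ in Lemma \ref{lem:dual} reads
\begin{equation}\label{eq:five}
F_3G_2=F_2G_3\qquad(F,G\in\cD).
\end{equation}
Let $\cC\neq0$ be the space of all $F_3$ with $F\in\cD$. It is the direct sum of $T\subseteq\bigwedge^3V_1^*$ in degree $3$ and $\cC_4\subseteq\bigwedge^2V_1^*\cdot V_2^*$ in degree $4$. Let $\cN$ be the space of quadrics of degree at most $4$ that annihilate $\cC$. If $G\in\cD$ and $G_3=0$, then $G_2\in\cN$ by \eqref{eq:five}. In particular, $\partial_v\cC\subseteq\cN$ for all $v\in V$.

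Choose a degree preserving linear map $t$ from $\cC$ to the quadrics such that $\tau+t(\tau)\in\cD$ for all $\tau\in\cC$. Then
\begin{equation}\label{eq:tail}
\cD\subseteq k+V^*+\cN+\{\tau+t(\tau):\tau\in\cC\},\qquad \tau\,t(\tau')=t(\tau)\,\tau'.
\end{equation}
Both statements persist if $t$ is changed by a map into $\cN$. We will determine $\cC$, $\cN$, and $t$.

\emph{The space $T$.} For $\tau\in T$ and $v,v'\in V_1$, applying $\partial_{v'}$ to $\tau\,\partial_v\tau=0$ gives $\partial_{v'}\tau\,\partial_v\tau=\tau\,\partial_{v'}\partial_v\tau$. The left side is symmetric in $v,v'$ and the right side is skew, so both vanish. These are the Pl\"ucker relations. Thus every nonzero $\tau\in T$ is decomposable; write $\supp\tau$ for the $3$-dimensional space of its factors. By the classical description of linear spaces on a Grassmannian, either $T=u_1u_2Y$ for a space $Y$ of letters, or $T\subseteq\bigwedge^3L$ with $\dim L=4$.

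We claim that the generators can be chosen so that $t(T)=0$. For $\tau\in T$, both $\tau$ and $t(\tau)$ are odd, so \eqref{eq:tail} gives $\tau\,t(\tau)=0$. Expand $t|_T=\sum\beta_it_i$ in a basis of $V_2^*$. The linear maps $t_i\colon T\to V_1^*$ then satisfy $t_i(\tau)\in\supp\tau$. By Observation \ref{obs:change}, it suffices to show that each $t_i$ is the contraction with a bivector.

If $T\subseteq\bigwedge^3L\cong L^*$, then $t_i$ extends to an alternating map $L^*\to L$, and these maps are exactly the contractions. If $T=u_1u_2Y$, then
\[
t_i(u_1u_2y)=\kappa y+\lambda_1(y)u_1+\lambda_2(y)u_2
\]
with $\kappa\in k$ and $\lambda_1,\lambda_2$ linear, and each summand is a contraction. This proves the claim. From now on $t(T)=0$, and so \eqref{eq:tail} gives
\begin{equation}\label{eq:kill}
T\cdot t(\cC_4)=0.
\end{equation}

\emph{Common factors.} Let $u_1,\dots,u_s$ be a basis of $U=\{u\in V_1^*:u\,\cC=0\}$. Fix a complement to $U$ in $V_1^*$, and let $\cP'$ be the subalgebra generated by this complement and the letters of higher degree. Then $\cC=u_1\cdots u_s\,\cC'$ with $\cC'\subseteq\cP'$, and no nonzero letter of degree $1$ in $\cP'$ annihilates $\cC'$. The space $\cN$ is spanned by the products $u_i\ell$ of degree at most $4$ and by the space $\cN'$ of quadrics in $\cN\cap\cP'$. We may assume that $t$ takes values in $\cP'$.

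\textbf{Case 1:} $s=3$. Here $\cC=T=\langle u_1u_2u_3\rangle$ and $\cN'=0$. This is type 1.

\textbf{Case 2:} $s=2$. Here $\cC'=Y\oplus Z$ with $Y\subseteq V_1^*$ and $Z\subseteq V_2^*$, and $\dim Y\geq2$ if $Z=0$. One has $\cN'=0$, unless $\cC'=\langle y_1,y_2\rangle$. In that case $\cN'=\langle y_1y_2\rangle$, and $B$ has type 3.

For $\beta\in Z$, abbreviate $t(u_1u_2\beta)$ to $t(\beta)$. By \eqref{eq:kill}, every element of $Y$ divides $t(\beta)$. If $\dim Y\geq2$, this forces $t=0$, since $t(\beta)$ is a quadric of degree $4$. We then have type 2 or type 3.

If $\dim Z\geq2$, the relation $\beta\,t(\beta')=t(\beta)\beta'$ gives $t(\beta)=\gamma\beta$ for a fixed $\gamma\in V_2^*$. If $Y\neq0$, then $\gamma=0$. If $Y=0$, then Observation \ref{obs:change} removes $\gamma$. Either way we have type 2.

Finally, let $Z=\langle\beta_1\rangle$ and $\dim Y\leq1$. If $Y=0$, we have type 4. If $Y=\langle y_1\rangle$, then $t(\beta_1)=y_1a$, and we have type 5.

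\textbf{Case 3:} $s=1$. Differentiating $u_1\cC'$ shows that $\cC'\subseteq\cN'$, so $\cC'\cC'=0$. Lemma \ref{lem:quad} now gives both $\cC'$ and $\cN'$. The first space in that lemma gives type 6, and $\langle\theta_r\rangle$ gives type 7 or 8. If $\cC'=\langle\theta_2,y_1y_2\rangle$, then \eqref{eq:kill} gives $t(u_1\theta_2)=y_1a_1+y_2a_2$ with $a_i\in V_3^*$. Each $y_i$ has the form $\partial_v\partial_b(u_1\theta_2)$ with $v\in V_1$ and $b\in V_2$, and $\partial_b$ kills $T$. Hence Observation \ref{obs:change} removes this term without disturbing $t(T)=0$. This is type 9.

\textbf{Case 4:} $s=0$. Suppose first that $\cC=T$. Since $T$ has no common factor, $T=\bigwedge^3L$ with $\dim L=4$. Then $\cN=\bigwedge^2L$, and we have type 10.

Otherwise, let $S\neq0$ be the span of the $2$-forms $\partial_b\Phi$ with $b\in V_2$ and $\Phi\in\cC_4$. Differentiating $\cC_4\cN=0$ by $b$ shows that $S$ annihilates $\cN\cap\bigwedge^2V_1^*$. Thus $SS=0$, and $S$ annihilates $\bigwedge^2\supp\tau$ for each nonzero $\tau\in T$. By Lemma \ref{lem:quad}, $S\subseteq\bigwedge^2\supp\tau$. A letter annihilating $S$ would therefore annihilate both $\cC_4$ and $T$. As $s=0$, Lemma \ref{lem:quad} gives $S=\bigwedge^2Y$ with $Y=\langle y_1,y_2,y_3\rangle$, and then $T\subseteq\bigwedge^3Y$.

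Write $\Phi\in\cC_4$ as $y_2y_3\gamma_1+y_3y_1\gamma_2+y_1y_2\gamma_3$ with $\gamma_i\in V_2^*$, and similarly for $\Phi'$. The relations $\Phi\,\partial_v\Phi'=0$ say that $\gamma_i\gamma_j'=\gamma_j\gamma_i'$. If the $\gamma_i$ spanned at most a line for every $\Phi$, these relations would give $\dim S=1$. So for some $\Phi$ two of the $\gamma_i$ are coprime, and then every $\Phi'$ is a scalar multiple of $\Phi$. Since $\dim S=3$, we conclude that $\cC_4=\langle\Gamma\rangle$.

We compute $\cN$ by separating a quadric $q$ with $q\Gamma=0$ according to the degrees of its letters. The part in $\bigwedge^2V_1^*$ lies in $\bigwedge^2Y$. The part in $V_1^*V_2^*$ has the form $\sum y_i\gamma_i$ with $\sum\gamma_i\beta_i=0$; this is a Koszul relation, so the part is a derivative of $\Gamma$. The parts in $V_2^*V_2^*$ and $V_1^*V_3^*$ vanish, because no nonzero letter annihilates $\Gamma$. Hence $\cN$ is spanned by the first derivatives of $\Gamma$.

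If $T=0$, we have type 11. If $T\neq0$, then \eqref{eq:kill} gives $t(\Gamma)=\sum y_ia_i$. This is removed as in Case 3, and we have type 12.
\end{proof}

\begin{remark}
If $I$ is Gorenstein of grade $4$, then $\cD(A)$ is generated by one polynomial of degree $4$. Unless $A$ is an exterior algebra, the proof shows that the cubic part of this polynomial is $0$, $u_1\theta_r$ with $r\geq1$, or $\Gamma$. These are the classes found in \cite{KM}.
\end{remark}

\section{Examples with Vanishing Triple Products}\label{sec:cube}

In this section we prove Theorem \ref{thm:C}(a), using Notation \ref{not:koszul}. The products will be carried by planes in $k^c$ that meet only at the origin, which is where $c\geq4$ is used. Auxiliary lines, provided by the next lemma, eliminate all unwanted products.

\begin{lemma}\label{lem:test}
Let $1\leq j\leq c$, and let $X$ be a finite union of proper subspaces of $k^c$. There are finitely many pairs $(p,\Sigma)$, where the vectors $p\notin X$ are pairwise nonproportional, $\Sigma\in\bigwedge^jk^c$, and $p\wedge\Sigma=0$, with the following property. If $0\leq i\leq j$ and $F\colon\bigwedge^jk^c\to\bigwedge^ik^c$ is a linear map with $p\wedge F(\Sigma)=0$ for every pair, then $F=0$ when $i<j$, and $F$ is a scalar when $i=j$.
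\end{lemma}

\begin{proof}
Suppose that $p\wedge F(p\wedge\lambda)=0$ for all $p$ and all $\lambda\in\bigwedge^{j-1}k^c$. Then $F(p_1\wedge\dots\wedge p_j)$ is divisible by $p_1\wedge\dots\wedge p_j$. If $i<j$, this gives $F=0$. If $i=j$, then $F$ is diagonal in the standard basis. Two basis elements that differ in one index have decomposable sum, so they have the same eigenvalue, and $F$ is a scalar.

Thus any other $F$ violates the condition for a dense open set of vectors $p$. Add pairs one at a time, lowering the dimension of the space of solutions at each step.
\end{proof}

The case $i=0$ shows that the $\Sigma$ span $\bigwedge^jk^c$. The isomorphisms $\bigwedge^jk^c\cong\bigwedge^{c-j}E$ turn $p\wedge-$ into $\pm\iota_p$ and give a dual form of the lemma. For $0\leq j<c$, there are pairs $(p,\omega)$ with $\iota_p\omega=0$ and with the $\omega$ spanning $\bigwedge^jE$, such that a linear map $F\colon\bigwedge^jE\to\bigwedge^iE$ satisfying $\iota_pF(\omega)=0$ for every pair is zero if $i>j$ and a scalar if $i=j$.

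\begin{proof}[Proof of Theorem \ref{thm:C}(a)]
Write $B=k\oplus V\oplus B_+^2$, and fix homogeneous bases $\{v\}$ of $V$ and $\{\psi\}$ of $(B_+^2)^*$. Let $j_\psi$ be the degree of $\psi$. We can write
\begin{equation}\label{eq:form}
\psi(vv')=\sum_\alpha\Big(\xi_\alpha(v)\eta_\alpha(v')+(-1)^{|v||v'|}\eta_\alpha(v)\xi_\alpha(v')\Big),
\end{equation}
where $\xi_\alpha$ and $\eta_\alpha$ are letters of degrees $i_\alpha$ and $i'_\alpha$ with $i_\alpha+i_\alpha'=j_\psi$. We use disjoint sets of indices $\alpha$ for different $\psi$.

\emph{Step 1: planes and lines.} Choose planes $\Pi_\alpha\subset k^c$ that pairwise meet only at the origin. For each $\alpha$, choose a basis $x,y,h_1,\dots,h_{c-2}$ of $E$ with the $h_i$ vanishing on $\Pi_\alpha$. Let $\omega_\alpha$ be the product of the first $i_\alpha-1$ of the $dh_i$, and $\omega'_\alpha$ the product of the next $i'_\alpha-1$. Let $\Sigma_\alpha\in\bigwedge^{j_\psi}k^c$ be the product of dual basis vectors that pairs to $1$ with $dx\,\omega_\alpha\,dy\,\omega'_\alpha$. Then $p\wedge\Sigma_\alpha=0$ for all $p\in\Pi_\alpha$.

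For each $\psi$, choose \emph{upper pairs} $(p_\lambda,\Sigma_\lambda)$ by Lemma \ref{lem:test} with $j=j_\psi$. For each basis element $v$, choose \emph{lower pairs} $(p,\omega)$ by the dual form with $j=|v|-1$. Arrange that all the resulting lines $kp$ are distinct and lie off the planes. Fix $d\geq4$ so large that forms of any degree $\geq d-1$ can be prescribed independently on all these planes and lines.

Choose $z_v\in R_{d-1}\otimes\bigwedge^{|v|}E$ as follows:
\begin{enumerate}[(i)]
\item on $\Pi_\alpha$ it restricts to $\xi_\alpha(v)\,x^{d-1}dx\,\omega_\alpha+\eta_\alpha(v)\,y^{d-1}dy\,\omega'_\alpha$;
\item at each lower pair $(p,\omega)$ of $v$ it has value $dh\,\omega$ with $h(p)=1$, so that $(\delta z_v)(p)=\omega$;
\item it vanishes on all the other lines.
\end{enumerate}

\emph{Step 2: the ideal.} Let $P_\alpha=k[x,y]/(x^d,y^d)$, a quotient of the coordinate ring of $\Pi_\alpha$. For an upper pair, let $P_\lambda=k[x]/(x^{2d-1})$, a quotient of the coordinate ring of $kp_\lambda$, where $x(p_\lambda)=1$. Let $P$ be the product of all these rings. Their socles are spanned by $\sigma_\alpha=x^{d-1}y^{d-1}$ and $\sigma_\lambda=x^{2d-2}$. Define a surjection
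\[
P_{2d-2}\longrightarrow Y:=\bigoplus\nolimits_\psi\textstyle\bigwedge^{j_\psi}k^c,\qquad \sigma_\alpha\mapsto\Sigma_\alpha,\quad\sigma_\lambda\mapsto\Sigma_\lambda,
\]
where each image is placed in the summand of the corresponding $\psi$. Put
\[
I_m=\begin{cases}
0& m<d,\\
\text{the span of the coefficients of all }\delta z_v& m=d,\\
\ker(R_m\to P_m)& d<m<2d-2,\\
\ker(R_m\to Y)& m=2d-2,\\
R_m& m>2d-2.
\end{cases}
\]
By (i) and (iii), $I_d$ maps to zero in $P$, so $I$ is an ideal. The space $A(I)_+$ lies in rows $d-1$ through $2d-2$. Hence the only possible nonzero products in $A(I)_+$ are those of two classes in row $d-1$, and they land in row $2d-2$.

\emph{Step 3: the top row.} This row is the cokernel of $\delta\colon P_{2d-3}\otimes\bigwedge E\to Y\otimes\bigwedge E$, so it is a direct sum of pieces $H^\psi$. The dual of $H^\psi_i$ consists of the linear maps $F\colon\bigwedge^{j_\psi}k^c\to\bigwedge^ik^c$ such that
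\[
p_\lambda\wedge F(\Sigma_\lambda)=0\qquad\text{and}\qquad p\wedge F(\Sigma_\alpha)=0\quad(p\in\Pi_\alpha)
\]
for all $\lambda$ and $\alpha$ belonging to $\psi$. The identity map satisfies these conditions. By Lemma \ref{lem:test}, $H_i^\psi=0$ for $i<j_\psi$, and the evaluation pairing identifies $H^\psi_{j_\psi}$ with $k$.

\emph{Step 4: the bottom row.} Let $w\in R_{d-1}\otimes\bigwedge^iE$ be a cycle modulo $I$. By the definition of $I_d$,
\[
\delta w=\sum\nolimits_v(1\otimes F_v)(\delta z_v)\qquad\text{for linear maps }F_v\colon\textstyle\bigwedge^{|v|-1}E\to\bigwedge^{i-1}E.
\]
At a lower pair $(p,\omega)$ of $v$, this gives $(\delta w)(p)=F_v(\omega)$. Since the $\omega$ span, the $F_v$ are determined by the class of $w$. Since $\delta^2w=0$, we have $\iota_pF_v(\omega)=0$. Hence $F_v=0$ for $|v|<i$, and $F_v$ is a scalar for $|v|=i$. The bottom row is therefore $V\oplus W'$, where $v$ corresponds to $[z_v]$, and $W'_i$ consists of the classes with $F_v=0$ for all $|v|\leq i$.

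\emph{Step 5: products.} A product of bottom classes is the image of the corresponding product in $H(P\otimes\bigwedge E)$. The complex $K$ restricted to a linear subspace has homology only in row $0$. On an upper line $\delta w$ vanishes, so $w$ restricts to a boundary there.

On $\Pi_\alpha$ we have $\delta w=x^d\rho+y^d\rho'$, where
\[
\rho=\sum\nolimits_v\xi_\alpha(v)F_v(\omega_\alpha),\qquad\rho'=\sum\nolimits_v\eta_\alpha(v)F_v(\omega'_\alpha).
\]
From $\delta^2w=0$ and $d\geq2$ we get $\delta\rho=\delta\rho'=0$ on $\Pi_\alpha$. Thus $w$ restricts to $x^{d-1}dx\,\rho+y^{d-1}dy\,\rho'$ up to a boundary. For two cycles $w_1,w_2$, of degrees $i_1,i_2$, the product over $P_\alpha$ is therefore the class of
\begin{equation}\label{eq:prod}
\sigma_\alpha\,(dx\,\rho_1\,dy\,\rho_2'+dy\,\rho_1'\,dx\,\rho_2).
\end{equation}
By Step 4, $\rho\neq0$ requires $i\leq i_\alpha$, and $\rho'\neq0$ requires $i\leq i'_\alpha$, with strict inequalities if $[w]\in W'$. So \eqref{eq:prod} vanishes unless $i_1+i_2\leq j_\psi$, with strict inequality if a factor lies in $W'$.

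By Step 3, it follows that $W'$ annihilates $A(I)_+$, and that all products lie in $\bigoplus_\psi H^\psi_{j_\psi}$. By \eqref{eq:prod} and \eqref{eq:form}, the $\psi$-coordinate of $[z_v][z_{v'}]$ is $\psi(vv')$. Hence
\[
k\oplus V\oplus\bigoplus\nolimits_\psi H^\psi_{j_\psi}\cong B.
\]
The complement spanned by $W'$, the middle rows, and the $H_i^\psi$ with $i>j_\psi$ annihilates $A(I)_+$.
\end{proof}

\begin{remark}
Apply this with $c=4$ to the algebras defined by pencils of quadrics in four letters of degree $2$. Such pencils have a modulus, and a general one can be recovered from $B\ltimes W$. Over an uncountable field, it follows that infinitely many nonisomorphic Tor algebras of length $4$ have the same Betti numbers. This cannot happen in length $3$.
\end{remark}

\section{Examples from Subspace Arrangements}\label{sec:arr}

It remains to realize longer products. A monomial will be carried by a complete intersection on a linear subspace. The polynomials in lines 4, 5, 7, 8, 9, 11, and 12 that involve the $\beta_i$ will be carried by a Gorenstein ring.

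\begin{setup}\label{set:arr}
Fix a basis of letters, indexed by $i$, and regard a squarefree monomial $\mu$ as a set of $|\mu|$ letters. Let $\cM$ and $\cM'$ be disjoint finite sets of nonconstant squarefree monomials, together involving every letter, such that:
\begin{enumerate}[(a)]
\item each letter of degree $\geq2$ occurs in only one member of $\cM\cup\cM'$;
\item $\deg\mu\leq c$ and $|\mu\cup\mu'|\leq c$ for all $\mu,\mu'\in\cM$;
\item either $\cM'$ is empty, or $c=4$ and
\[
|\nu|\leq2,\qquad\deg\nu\leq3,\qquad|\nu\cup\lambda|\leq3
\]
for all $\nu\in\cM'$ and $\lambda\in\cM\cup\cM'$.
\end{enumerate}

Choose vectors $p_i\in k^c$, any $c$ or fewer of which are linearly independent. Then choose vectors $q_\nu$ for $\nu\in\cM'$, one at a time and each general with respect to the earlier choices, taking those with $|\nu|=2$ first. For $\mu\in\cM$ and $\nu\in\cM'$, put
\[
\Pi_\mu=\langle p_i:i\in\mu\rangle,\qquad\Pi_\nu=\langle q_\nu,\ p_i:i\in\nu\rangle.
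\]
Let $X_i$ be the union of the origin and all $\Pi_\lambda$ with $i\notin\lambda$. Let $f_i$ be a general form of large degree in the ideal $I(X_i)$. For $\lambda\in\cM\cup\cM'$, put
\[
G_\lambda=I(\Pi_\lambda)+(f_i:i\in\lambda).
\]
\end{setup}

\begin{lemma}\label{lem:gen}
In Setup \ref{set:arr}, the ideal $G_\mu$ is an $\m$-primary complete intersection for $\mu\in\cM$, and $G_\nu$ is a radical complete intersection of height $3$ for $\nu\in\cM'$.
\end{lemma}

\begin{proof}
We work in projective space over the algebraic closure of $k$. By (b) and (c), if $\mu\in\cM$ and $\lambda$ is arbitrary, then $\Pi_\mu\cap\Pi_\lambda$ is spanned by the $p_i$ with $i\in\mu\cap\lambda$.

Consider the points of $\Pi_\mu$ whose nonzero coordinates, in the basis of the $p_i$, are indexed by a given subset $\sigma\subseteq\mu$. They form a variety of dimension $|\sigma|-1$ that misses $X_i$ for each $i\in\sigma$. The $|\sigma|$ general forms $f_i$ with $i\in\sigma$ have no common zero there. This proves the first claim.

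Now let $c=4$. The $\Pi_\nu$ with $\nu\in\cM'$ are lines and planes in $\mathbb P^3$, and the choice of the $q_\nu$ ensures two things. No three of these planes contain a common line. Also, apart from its point $p_i$, each point of one of these lines lies on at most one other member of the family, which is then a plane transversal to the line.

Fix $\nu\in\cM'$, a letter $i\in\nu$, and a point $x\in\Pi_\nu$ different from the $p_l$ with $l\in\nu$. Let $i\notin\lambda$ and $x\in\Pi_\lambda$. Then $\lambda\in\cM'$, by the first paragraph. If $\nu=\{i,j\}$ and $\Pi_\lambda$ is a plane, then (c) forces $j\in\lambda$, so $\Pi_\lambda$ contains the line through $p_j$ and $x$. By the two properties above, there is at most one such $\lambda$ in all cases. Hence, near $x$, the scheme $X_i\cap\Pi_\nu$ is empty, a reduced point, or (when $\nu=\{i,j\}$) the line through $p_j$ and $x$. That line does not contain $p_i$, because $p_i\notin X_i$.

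Call a point of $\Pi_\nu$ \emph{bad} if all the $f_i$ with $i\in\nu$ vanish there and have dependent differentials on $\Pi_\nu$. In large degree, the $1$-jet of $f_i$ at a point is constrained only by $X_i$. We count the conditions that being bad imposes on the $f_i$.
\begin{itemize}
\item A point lying on no $X_i$ with $i\in\nu$ imposes $|\nu|+1>\dim\Pi_\nu$ conditions.
\item A point of one of the lines above, lying in only one of $X_i$ and $X_j$ and different from $p_i,p_j$, imposes two conditions.
\item Each of the finitely many remaining points imposes at least one condition. Indeed, it is some $p_i\notin X_i$, or an isolated reduced point of some $X_i\cap\Pi_\nu$, or the transversal intersection of a line in $X_i$ with a line in $X_j$.
\end{itemize}
So general forms have no bad point. Thus $G_\nu$ defines a smooth finite scheme. It is a complete intersection, hence unmixed, and so it is radical.
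\end{proof}

\begin{prop}\label{prop:arr}
In Setup \ref{set:arr}, adjoin a new letter $w_\nu$ of degree $4-\deg\nu$ for each $\nu\in\cM'$. Then the set
\[
\cM\cup\Big\{\sum\nolimits_{\nu\in\cM'}\nu\,w_\nu\Big\}
\]
is realized in length $c$.
\end{prop}

\begin{proof}
As $f_i$ has large degree, we can write $f_i=\delta\zeta_i$ with $\zeta_i\in I(X_i)K_1$ homogeneous. For a letter $i$ of degree $1$, put $z_i=\zeta_i$. A letter $i$ of degree $j\geq2$ lies in a unique monomial $\lambda$. Put $z_i=\zeta_i\,dh_1\cdots dh_{j-1}$, where the $h$'s are linear forms vanishing on $\Pi_\lambda$. The bounds on $\deg\lambda$ allow us to take all the $h$'s used for one $\lambda$ to be linearly independent.

Modulo $G_\lambda$, the element $z_i$ is zero if $i\notin\lambda$, and it is a cycle if $i\in\lambda$. By Lemma \ref{lem:gen} and Notation \ref{not:koszul}, the classes $[z_i]$ with $i\in\lambda$ are products of pairwise disjoint sets of generators of the exterior algebra $A(G_\lambda)$. Hence some functional on $A(G_\lambda)$ pulls back to the monomial $\lambda$.

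Suppose that $\cM'$ is nonempty, and put $G=\bigcap_{\nu\in\cM'}G_\nu$. Each $\nu\in\cM'$ is then the pullback of a functional on $A(G)$. Let $e$ bound the internal degrees occurring in $A(G)$.

The ring $R/G$ is reduced of dimension $1$. Its canonical module becomes free of rank one, on a homogeneous generator, once a linear nonzerodivisor is inverted. Hence, for any $N$, this module is isomorphic up to a shift to a homogeneous ideal $G'/G$ generated in degrees greater than $N$. The ring $R/G'$ is Artinian and Gorenstein \cite[Proposition 3.3.18]{BH}. By \cite{AG}, if $\Phi$ is a nonzero functional on the line $A(G')_4$, then $(x,y)\mapsto\Phi(xy)$ is a perfect pairing on $A(G')$. The internal degree $n$ of $A(G')_4$ exceeds $N$.

Take $N>2e$. The map $A(G)\to A(G')$ is bijective in internal degrees at most $N$. Extend the functional that gives $\nu$ to $A(G')$, by zero in internal degrees greater than $e$. By duality, it equals $\Phi(-\cdot[z_\nu])$ for a cycle $z_\nu$ of homological degree $4-\deg\nu$, all of whose components have internal degree at least $n-e$. Since $2(n-e)>n$, all products $[z_\nu][z_{\nu'}]$ vanish. Also, $\Phi$ vanishes on the image of $A(G)$. Send the generator dual to $w_\nu$ to $\pm[z_\nu]$. With suitable signs, $\Phi$ then pulls back to $\sum\nu\,w_\nu$.

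For $N$ large, the coefficients of every $z_\nu$ lie in every $G_\mu$ with $\mu\in\cM$, since these ideals are $\m$-primary. So the $z_\nu$ vanish modulo $G_\mu$, and the functionals on $A(G_\mu)$ chosen above still pull back to $\mu$.

Finally, let $I$ be generated by a high power of $\m$ and the homogeneous components of the coefficients of all $\delta z_i$ and $\delta z_\nu$. Then $I\subseteq\m^2$, and all the $z$'s are cycles modulo $I$. The ideal $I$ lies in each $G_\mu$, and in $G'$ when $\cM'$ is nonempty. Composing the functionals above with the maps $A(I)\to A(G_\mu)$ and $A(I)\to A(G')$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(b) and (c)]
If $B_+^{r+1}=0$, then $\cD(B)$ lies in the span of the monomials of weight at most $r$ and degree at most $c$. Replace every occurrence of a letter in these monomials by a new letter of the same degree. The nonconstant monomials so obtained form a set $\cM$ with $|\mu\cup\mu'|\leq2r\leq c$. Proposition \ref{prop:arr}, with $\cM'$ empty, realizes $\cM$, and substituting back realizes $\cD(B)$. If $B_1=0$, one may take $r=\lfloor c/2\rfloor$.

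For (c), let $B=\bigwedge k^{2r}/\bigwedge^{>r}k^{2r}$, generated in degree $1$. Its inverse system contains $y_1\cdots y_r$ and $y_{r+1}\cdots y_{2r}$, whose product is nonzero of weight $2r>c$. By Lemma \ref{lem:dual} and Theorem \ref{thm:A}, $B$ is not a subquotient of a Tor algebra of length at most $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Theorem \ref{thm:A} gives (1)$\Rightarrow$(2). Lemma \ref{lem:dual} and Theorem \ref{thm:class} give (2)$\Rightarrow$(3).

For (3)$\Rightarrow$(1), the exterior algebra comes from a complete intersection, and the case $B_+^3=0$ is Theorem \ref{thm:C}(a). Suppose that $B$ has type $n$. Keep the letters $u_i$ and $y_i$ of line $n$. In line 2 and in Definition \ref{def:types}(ii), let $\ell$ run through a basis and replace each of its occurrences by a new letter. If $\chi$ occurs, write $\chi=\sum\ell_j\ell_j'$ with $\deg\ell_j\leq2$, and let $\mathcal L$ consist of one new letter for each $\ell_j$. Define $\cM'$ as follows:
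\[
\begin{array}{c|l@{\qquad}c|l}
n&\cM'&n&\cM'\\\hline
1,2,3,6,10&\varnothing & 9&\{u_1y_1,\ u_1y_2\}\\
4&\{u_1u_2\}\cup\mathcal L & 11&\{y_2y_3,\ y_3y_1,\ y_1y_2\}\cup\mathcal L\\
5&\{u_1u_2,\ y_1\} & 12&\{y_2y_3,\ y_3y_1,\ y_1y_2\}\\
7,8&\{u_1y_1,\dots,u_1y_r\}\cup\mathcal L
\end{array}
\]
Here $r=2$ for $n=8$. When $\cM'$ is nonempty, the first polynomial of line $n$ is obtained from $\sum\nu\,w_\nu$ by a linear substitution. Let $\cM$ consist of the other polynomials of the line (all of them, if $\cM'$ is empty), which are monomials, together with the monomials $\ell$ and $u_i\ell$.

Condition (a) of Setup \ref{set:arr} holds by construction. For (b), every cubic in $\cM$ contains all the $u_i$, and any two cubics share two letters. The only quadric in $\cM$ not of the form $u_i\ell$ is $y_1y_2$, and it meets every cubic in $\cM$. For (c), every quadric in $\cM'$ meets every quadric in $\cM\cup\cM'$, and every member of $\cM'$ is contained in every cubic of $\cM$. Proposition \ref{prop:arr}, followed by a linear substitution, now shows that $\cD(B)$ is realized in length $4$.
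\end{proof}

We end with what remains of Question \ref{q:main}. Lemma \ref{lem:dual} and Proposition \ref{prop:arr} also settle the case of exterior face rings in every length. The exterior face ring of a simplicial complex is a subquotient of a Tor algebra of length at most $c$ if and only if any two faces together have at most $c$ vertices, which is again $c$-admissibility. This suggests the first of the following questions.

\begin{question}
Is every $c$-admissible algebra a subquotient of a Tor algebra of length $c$ when $c\geq5$? Does every algebra of type $1$--$12$ have a trivial extension that is a Tor algebra of length $4$?
\end{question}

\end{document}
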